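\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tR}{\widetilde{\mathcal R}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\title[A Short Proof of Street's Relations]{A Short Proof of Street's Relations for Rank 2 Parabolic Bundles on the Riemann Sphere}
\author{Claude}
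\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\bf Abstract}

\vspace{0.3in}

We give a short proof of Street's presentation of the rational cohomology ring of the moduli space of rank 2 parabolic bundles on the sphere with $2m+1$ marked points and weights $1/4$. A Morse inequality bounds the total Betti number by $m4^{m-1}$. Stokes' theorem gives the intersection numbers, and these exhibit $m4^{m-1}$ classes whose intersection matrix has one nonzero entry in each row and column. Generation, the relations and their completeness then follow together. We also correct a sign in the original statement.

\section{Introduction}

The cohomology ring of the moduli space of stable rank 2 bundles of odd degree on a Riemann surface is governed by a recursion in the genus \cite{king_newstead,siebert_tian}. Street \cite{street} found a counterpart for parabolic bundles on the sphere with all weights $1/4$, where the recursion is in the odd number $n$ of marked points. His result is stated for the representation variety
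$$\cR_{0,n}=\{(T_1,\ldots,T_n)\in\SU(2)^n \;:\; \Tr T_k=0,\ T_1\cdots T_n=-1\}/\text{conjugation},$$
which is diffeomorphic to the moduli space of such bundles \cite{mehta_seshadri}. This variety has a natural symplectic form $\omega$ and a line bundle $V_k$ for each marked point. Put $\alpha=2[\omega]$ and $\delta_k=\frac12c_1(V_k)$, and write $\delta^J=\prod_{k\in J}\delta_k$. Define polynomials $r_k(\alpha,\beta)$, denoted $r_{0,2k+1}$ in \cite{street}, by
\begin{equation}\label{recursion}
r_0=1,\qquad r_1=\alpha,\qquad r_{k+1}=\alpha\, r_k-k^2\beta\, r_{k-1}.
\end{equation}
Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Street]\label{main}
Let $n=2m+1\geq3$. The ring $H^*(\cR_{0,n};\QQ)$ vanishes in odd degrees and is generated by $\alpha,\delta_1,\ldots,\delta_n$. With $\beta=-\delta_1^2$, the ideal of relations is generated by the differences $\delta_j^2-\delta_k^2$ and the polynomials
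$$R^J=r_{m-\abs J}(\alpha,\beta)\,\delta^J,\qquad J\subset\{1,\ldots,n\},\quad\abs J\leq m.$$
\end{thm}

\begin{remark}
Theorem 1.1 of \cite{street} is printed with $\beta=+\delta_k^2$. Over $\CC$, the field used in \S5.5 and \S6 there, replacing $\delta_k$ by $\sqrt{-1}\,\delta_k$ turns our presentation into exactly the printed one. Over $\QQ$ the minus sign is necessary. For $n=5$ the printed relations would make $\alpha,\delta_1,\ldots,\delta_5$ pairwise orthogonal with equal squares, whereas $\cR_{0,5}\cong\CP^2\#5\overline{\CP}{}^2$ is indefinite. The discrepancy comes from the sign of a Pontryagin class in \cite[\S5.3]{street}. Our sign agrees with \cite[\S2.3]{KM}.
\end{remark}

Street's proof rests on three substantial results about these moduli spaces: the generation theorem of Biswas and Raghavendra \cite{biswas}, Boden's gauge-theoretic formula for the Betti numbers \cite{boden}, and the volume formula proved by Jeffrey and Weitsman \cite{jeffrey_weitsman}. He combines them with a study, modelled on \cite{weitsman}, of submanifolds dual to the $\delta_k$. Kronheimer and Mrowka \cite[\S4]{KM} later described the same ideal by explicit Mumford relations; for the general completeness theorem for such relations, see Earl and Kirwan \cite{earl_kirwan}. That approach uses index calculations for families of stable bundles, and it too starts from a generation theorem.

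We use none of these results. Apart from textbook topology, we quote only the explicit formula for $\omega$ (Theorem \ref{amm}). The geometry takes place on a single cobordism $N\subset(S^2)^n$, which carries a circle action with $2^{n-1}$ fixed points. Its interior is an open subset of $\cR_{0,n+2}$, and this bounds the total Betti number from above (\S\ref{sec_betti}). Its boundary fibers over $\cR_{0,n}$, and this determines the pairings of $\alpha$ and $\beta$ (\S\ref{sec_pairings}). In \S\ref{sec_relations} we read off the intersection matrix of the classes $r_a\beta^b\delta^J$. Its rank equals the upper bound, and the theorem follows.

The individual tools are not new. The Morse function is that of Kirk and Klassen \cite{kirk_klassen}, in the form used in \cite[\S3.2]{KM}; see also \cite{thaddeus_morse}. The use of Stokes' theorem adapts the periodicity argument of Jeffrey and Kirwan \cite{jeffrey_kirwan} and Kalkman's localization with boundary \cite{kalkman}. Thaddeus \cite{thaddeus_cft} and Zagier \cite{zagier} studied the ring through its pairings in the non-parabolic case. The flips, the index set $a+b+\abs J<m$, and the link between \eqref{recursion} and orthogonal polynomials come from \cite{street}. Our contribution is to draw both inputs from $N$, and to replace Street's monomials by a basis in which the whole pairing is visible, so that generation becomes a consequence of counting.

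\section{Preliminaries}

In this section we set up the moduli space, its cohomology classes, and the cobordism $N$. Throughout, $n=2m+1\geq3$ and $\cR_n=\cR_{0,n}$.

\subsection{The Moduli Space and its Symplectic Form}

We regard $\SU(2)$ as the unit quaternions and $\su(2)=\RR^3$ as the imaginary quaternions, with dot product $\xi\cdot\eta$. The traceless elements of $\SU(2)$ form the unit sphere $C\subset\RR^3$, on which conjugation is the usual action of $\SO(3)$.

\vspace{12pt}

\noindent\textbf{The Product Map.} On $C^n$ put $\mu_k=T_1\cdots T_k$, with $\mu_0=1$, and $\mu=\mu_n$. Then $\cR_n=\tR_n/\SO(3)$, where $\tR_n=\mu^{-1}(-1)$.

\begin{lemma}\label{regular}
Along $\mu^{-1}(\pm1)$ the map $\mu$ is a submersion and $\SO(3)$ acts freely. Moreover, $\mu$ is transverse to the circle $\{e^{\bi\theta}\}$.
\end{lemma}
\begin{proof}
If all the $T_k$ are parallel then $\mu=\pm T_1$, since $n$ is odd. So where $\mu=\pm1$ we have $T_k\neq\pm T_{k+1}$ for some $k$, and no nontrivial rotation fixes both vectors. The terms $k$ and $k+1$ of
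$$d\mu\,\mu^{-1}=\sum_l\Ad(\mu_{l-1})(dT_l\,T_l^{-1})$$
have images $\Ad(\mu_k)T_k^\perp$ and $\Ad(\mu_k)T_{k+1}^\perp$, which together span $\RR^3$. Over any other point of the circle, equivariance shows that the image of $d\mu$ contains the tangent plane to the conjugacy class, and this plane is transverse to the circle.
\end{proof}

Thus $\cR_n$ is a closed manifold of dimension $2n-6$. We orient $C^n$ and the groups involved, and give transverse preimages and free quotients the induced orientations.

\vspace{12pt}

\noindent\textbf{The Symplectic Form.} Give $\su(2)$ the inner product
$$(\xi,\eta)=-\frac{1}{4\pi^2}\Tr(\xi\eta)=\frac{1}{2\pi^2}\,\xi\cdot\eta,$$
and let $\omega$ be the corresponding Atiyah--Bott form on $\cR_n$. The trace is taken on $\CC^2$, which is the normalization of the volume formula in \cite[\S5.1]{street}. The sign of $\omega$ is immaterial, since $r_k(-\alpha,\beta)=\pm r_k(\alpha,\beta)$. Define an $\SO(3)$-invariant 2-form on $C^n$ by
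\begin{equation}\label{Omega}
\Omega=\sum_{k=2}^n\left(\mu_{k-1}^{-1}d\mu_{k-1}\wedge dT_k\,T_k^{-1}\right),
\end{equation}
where the coefficients are paired by the inner product. This is twice the form on the fusion product of $n$ copies of $C$, the form on $C$ itself being zero.

\begin{thm}[Alekseev, Malkin, Meinrenken {\cite[\S\S3.1, 5, 6, 9]{AMM}}]\label{amm}
Let $\chi$ be the bi-invariant volume form of total volume $1$ on $\SU(2)$, and let $v_\xi$ be the vector field on $C^n$ generating conjugation by $e^{t\xi}$. Then
$$d\Omega=-2\mu^*\chi,\qquad \iota(v_\xi)\Omega=(\mu^{-1}d\mu+d\mu\,\mu^{-1},\xi),$$
and the restriction of $\Omega$ to $\tR_n$ is the pullback of the symplectic form $2\omega$.
\end{thm}

The last assertion is usually stated for $\mu^{-1}(1)$. Negating $T_1$ exchanges the two level sets and changes neither $\Omega$ nor the $\SO(3)$ holonomy.

\subsection{Cohomology Classes and Flips}\label{subsec_classes}

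Let $W=\tR_n\times_{\SO(3)}\RR^3$. Each $T_k$ defines a unit section of $W$, and $V_k$ is its oriented orthogonal complement. Equivalently, $V_k$ is associated to the circle bundle $\{T_k=\bi\}\subset\tR_n$. Since $p_1(W)=p_1(V_k)=c_1(V_k)^2$, we have
\begin{equation}\label{squares}
\beta=-\tfrac14p_1(W)=-\delta_k^2\qquad\text{for every }k.
\end{equation}

For $J\subset\{1,\ldots,n\}$, the \emph{flip} $M_J:C^n\to C^n$ negates the $T_k$ with $k\in J$. It commutes with $\SO(3)$ and preserves $\Omega$. It multiplies both $\mu$ and the orientation of $C^n$ by $(-1)^{\abs J}$. Hence an \emph{even} flip, one with $\abs J$ even, acts on $\cR_n$ preserving the orientation, $\alpha$ and $\beta$. It negates $\delta_k$ for $k\in J$ and fixes the other $\delta_k$.

For completeness we include a proof of the following standard fact.

\begin{lemma}\label{rational}
The class $\alpha$ is rational.
\end{lemma}
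\begin{proof}
As $\SO(3)$ is a rational homology 3-sphere, $H^2(\cR_n;\QQ)\cong H^2(\tR_n;\QQ)$. It therefore suffices to show that $\int_z\Omega\in\QQ$ for each integral 2-cycle $z$ in $\tR_n$. No nonzero element of $H_2(C^n;\ZZ)=\ZZ^n$ is fixed by all even flips, so the sum of the even flips of $z$ bounds a chain $c$ in $C^n$. Then $2^{n-1}\int_z\Omega=-2\int_{\mu_*c}\chi$. This is an integer because $\mu_*c$ is a cycle relative to the point $-1$.
\end{proof}

\subsection{The Cobordism}

Let $N$ be the preimage of a half circle from $1$ to $-1$:
$$N=\{T\in C^n\;:\;\mu(T)=\bi\, e^{\pi\bi s/2}\text{ for some }s\in[-1,1]\}.$$
By Lemma \ref{regular}, it is a compact oriented manifold of dimension $2n-2$. We view $s$ as a function on $N$. The boundary consists of $\mu^{-1}(1)$, where $s=-1$, and $\tR_n$, where $s=1$.

The group $S^1\subset\SO(3)$ of rotations about $\bi$ acts on $N$, freely away from the fixed points. These are the $2^{n-1}$ tuples $(\pm\bi,\ldots,\pm\bi)$ with product $\bi$. They lie at $s=0$, and the even flips permute them transitively. The action is generated by $v=v_{2\pi\bi}$, whose flow has period $1/2$. On $N$ we have $\mu^{-1}d\mu=d\mu\,\mu^{-1}=\frac\pi2\bi\,ds$, so Theorem \ref{amm} gives
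\begin{equation}\label{moment}
d\Omega=0,\qquad\iota(v)\Omega=ds\qquad\text{on }N.
\end{equation}

\section{A Bound on the Betti Numbers}\label{sec_betti}

We need only an upper bound for the sum of the Betti numbers, so no Morse indices have to be computed.

\begin{prop}\label{bound}
We have $\dim H^*(\cR_n;\QQ)\leq m4^{m-1}$.
\end{prop}
\begin{proof}
It is enough to bound $b_m=\dim H^*(\cR_{2m+1};\ZZ/2)$. The points of $\tR_3$ are the oriented orthonormal frames of $\RR^3$, so $\cR_3$ is a point and $b_1=1$. For the inductive step, write
$$\tR_{n+2}=\{(T,T',T'')\in C^n\times C\times C\;:\;\mu(T)=-(T'T'')^{-1}\}$$
and consider the dot product $h=T'\cdot T''$ as a function on $\cR_{n+2}$.

Where $h=\pm1$ we have $T'=\pm T''$ and $\mu(T)=\pm1$. There $\mu$ is a submersion, and hence so is the projection $\tR_{n+2}\to C\times C$. The dot product on $C\times C$ has Morse--Bott extrema, so the same is true of $h$. Each extremal set is $(\mu^{-1}(\pm1)\times C)/\SO(3)$, a 2-sphere bundle over a copy of $\cR_n$. Its total Betti number mod 2 is at most $2b_m$.

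Where $\abs h<1$, a unique rotation takes $(T',T'')$ to a pair $(e^{-\bi\theta}\bj,\bj)$ with $0<\theta<\pi$, and then $\mu(T)=e^{\bi\theta}$. Thus
$$T\mapsto[T,\;\mu(T)^{-1}\bj,\;\bj]$$
is a diffeomorphism from the interior of $N$ onto $\{\abs h<1\}$, under which $h=-\sin(\pi s/2)$. It pulls $2\omega$ back to $\Omega$, because the two extra terms of \eqref{Omega} are 2-forms pulled back from the $s$-interval. So $\Omega$ is nondegenerate on the interior of $N$. By \eqref{moment}, the critical points of $h$ there are the $2^{n-1}$ zeros of $v$. They are nondegenerate, since a circle acts with nonzero weights at an isolated fixed point.

The Morse--Bott inequality now gives $b_{m+1}\leq4b_m+4^m$, and the bound follows by induction.
\end{proof}

\section{Intersection Pairings}\label{sec_pairings}

The Euler numbers are defined by $1/\cosh z=\sum E_jz^j/j!$. They vanish for odd $j$, and $\abs{E_{2i}}=(-1)^iE_{2i}$.

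\begin{prop}\label{euler}
After reversing the orientation of $\cR_n$ if necessary, we have
$$\int_{\cR_n}\alpha^{2i}\beta^{l}=\abs{E_{2i}}\qquad\text{whenever }i+l=m-1.$$
\end{prop}
\begin{proof}
Remove from $N$ small invariant open balls about the fixed points, chosen so that the even flips permute them. Let $X$ be the quotient of what remains by $S^1$. It is a compact oriented manifold of dimension $2n-3$. Choose an invariant 1-form $\vartheta$ with $\vartheta(v)=1$ on the complement of the fixed points, and set
$$u=d\vartheta,\qquad\sigma=\Omega+d(s\vartheta).$$
By \eqref{moment}, these forms are closed and annihilated by $\iota(v)$, so they descend to $X$. Since $v$ has period $1/2$, the form $2u$ represents the Euler class of the circle bundle over $X$, up to sign. Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{\partial X}\sigma^ju^{n-2-j}=0,\qquad0\leq j\leq n-2.
\end{equation}
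We evaluate the left side on each part of the boundary.

\emph{The two ends.} The end $s=1$ is $P=\tR_n/S^1$, and on it $\sigma$ represents $\alpha+u$. An odd flip identifies the end $s=-1$ with $P$, preserving $\Omega$ and the class of $u$. On this copy $\sigma$ represents $\alpha-u$. The flip reverses the orientation of $C^n$, while $-1$ preserves that of $\SU(2)$, so the flip reverses the preimage orientations of $\mu^{-1}(\pm1)$. These two preimages occur in $\partial N$ with opposite signs. Hence both ends induce the same orientation on $P$.

\emph{The fixed points.} Each ball contributes a copy of $\CP^{n-2}$, on which $2u$ represents a generator of $H^2(\CP^{n-2};\ZZ)$. The integral of $u^{n-2}$ over it is $\pm2^{2-n}$. The sign is the same for all $2^{n-1}$ copies, because even flips preserve orientation. On a slightly larger ball write $\Omega=d\lambda$ with $\lambda$ invariant. Then $d(\lambda(v))=-ds$, and both $\lambda(v)$ and $s$ vanish at the center, so $\lambda(v)=-s$. Thus $\lambda+s\vartheta$ descends to a primitive of $\sigma$ on $\CP^{n-2}$. The balls therefore contribute a total of $\pm2$ to \eqref{stokes} if $j=0$, and nothing otherwise.

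Altogether,
$$\frac12\int_P\left((\alpha+u)^j+(\alpha-u)^j\right)u^{n-2-j}=\begin{cases}\pm1,&j=0,\\0,&1\leq j\leq n-2.\end{cases}$$
In terms of $c_j=\int_P\alpha^ju^{n-2-j}$, this says that $\cosh z\cdot\sum_j c_jz^j/j!\equiv\pm1$ modulo $z^{n-1}$. So $c_j=\pm E_j$, with a sign independent of $j$.

Finally, $P$ is the unit sphere bundle of $W$, and $\pm2u$ is the Euler class of its tangent bundle along the fibers. Hence $u$ has integral $\pm1$ along the fibers, and $u^2=\frac14p_1(W)=-\beta$ in cohomology. For $i+l=m-1$ we obtain
$$c_{2i}=\int_P\alpha^{2i}u^{2l+1}=\pm(-1)^l\int_{\cR_n}\alpha^{2i}\beta^l,$$
again with a sign independent of $i$. As $(-1)^l=(-1)^{m-1}(-1)^i$, the proposition follows.
\end{proof}

\section{Generators and Relations}\label{sec_relations}

By \eqref{squares} and Lemma \ref{rational}, there is a ring homomorphism
$$\Psi:\mathbb A=\QQ[\alpha,\beta,\delta_1,\ldots,\delta_n]/(\delta_1^2+\beta,\ldots,\delta_n^2+\beta)\longrightarrow H^*(\cR_n;\QQ).$$
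Since $r_a$ is monic of degree $a$ in $\alpha$, the elements
$$e(a,b,J)=r_a\,\beta^b\,\delta^J,\qquad a,b\geq0,\quad J\subset\{1,\ldots,n\},$$
form a homogeneous basis of $\mathbb A$. Call $a+b+\abs J$ the \emph{height} of $e(a,b,J)$. We omit $\Psi$ under integral signs.

\begin{lemma}\label{gram}
We have
$$\int_{\cR_n}e(a,b,J)\,e(a',b',J')=\begin{cases}(-1)^{\abs J}(a!)^2,&\text{if }J=J',\ a=a',\ a+b+b'+\abs J=m-1,\\0,&\text{otherwise.}\end{cases}$$
\end{lemma}
\begin{proof}
We may assume that the integrand has degree $2n-6$. Then $\abs J+\abs{J'}\leq n-3$, so some index $l$ lies in neither set. If $J\neq J'$, choose $k$ lying in exactly one of them. The flip $M_{\{k,l\}}$ preserves the orientation and negates the integrand, so the integral is zero.

If $J=J'$, the integrand is $(-1)^{\abs J}r_ar_{a'}\beta^{b+b'+\abs J}$. By Proposition \ref{euler}, we integrate it by setting $\beta=1$ and replacing $\alpha^j$ by $\abs{E_j}$. By Lemma \ref{orthogonal}, this operation sends $r_ar_{a'}$ to $(a!)^2$ if $a=a'$ and to zero otherwise. When $a=a'$, the condition on the degree reads $a+b+b'+\abs J=m-1$.
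\end{proof}

\begin{prop}\label{basis}
The $e(a,b,J)$ of height less than $m$ map to a basis of $H^*(\cR_n;\QQ)$. Those of height at least $m$ span the kernel of $\Psi$.
\end{prop}
\begin{proof}
By Lemma \ref{gram}, the intersection matrix of the elements of height less than $m$ has exactly one nonzero entry in each row and column. Their images are therefore linearly independent. To count them, fix $J$ with $\abs J=q\leq m$. The number of pairs $(a,b)$ is $\binom{m-q+1}{2}=\frac18((n-2q)^2-1)$, and the last expression is symmetric under $q\mapsto n-q$. So the total is
$$\frac1{16}\sum_{q=0}^n\binom nq\left((n-2q)^2-1\right)=\frac{2^n(n-1)}{16}=m4^{m-1},$$
where we used that a sum of $n$ independent signs has mean square $n$. By Proposition \ref{bound}, the images form a basis.

By Lemma \ref{gram} again, an element of height at least $m$ pairs to zero with this basis. By Poincar\'e duality it lies in $\ker\Psi$. Since the $e(a,b,J)$ are a basis of $\mathbb A$, these elements span the kernel.
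\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{basis}, $\Psi$ is onto, which gives generation and the vanishing in odd degrees. Let $I\subset\mathbb A$ be the ideal generated by the $R^J=e(m-\abs J,0,J)$. These have height $m$, so $I\subset\ker\Psi$. It remains to show that every $e(a,b,J)$ of height at least $m$ lies in $I$.

Suppose that $a\leq m$. Choose a set $K$ of size $m-a$, either inside $J$ or by adding at most $b$ indices to $J$. Since $\beta=-\delta_k^2$ for every $k$, the monomial $\delta^K$ divides $\beta^b\delta^J$. Thus $R^K=r_a\delta^K$ divides $e(a,b,J)$. If $a>m$, then \eqref{recursion} gives
$$e(a,b,J)=\alpha\,e(a-1,b,J)-(a-1)^2e(a-2,b+1,J).$$
Both basis elements on the right have height at least $a-1\geq m$, so they lie in $I$ by induction on $a$.
\end{proof}

\appendix

\section{Euler Numbers and Orthogonality}

Up to scaling, the polynomials $r_k(x,1)$ are Meixner--Pollaczek polynomials \cite[\S1.7]{koekoek}. We recall the classical proof of their orthogonality by generating functions; compare \cite[\S5.2]{holtz}.

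\begin{lemma}\label{orthogonal}
Let $L:\QQ[x]\to\QQ$ be the linear map with $L(x^j)=\abs{E_j}$. Then $L(r_j(x,1)\,r_k(x,1))$ equals $(k!)^2$ if $j=k$, and is zero otherwise.
\end{lemma}
\begin{proof}
We work with formal power series, applying $L$ to each coefficient, so that $L(e^{xz})=1/\cos z$. For $G(t)=\sum_k r_k(x,1)t^k/k!$, the recursion \eqref{recursion} reads $(1+t^2)G'=(x-t)G$ with $G(0)=1$. Hence $G(\tan z)=e^{xz}\cos z$. With $t_1=\tan z_1$ and $t_2=\tan z_2$, we get
$$L\bigl(G(t_1)G(t_2)\bigr)=\frac{\cos z_1\cos z_2}{\cos(z_1+z_2)}=\frac1{1-t_1t_2}.$$
Now compare the coefficients of $t_1^jt_2^k$.
\end{proof}

\end{document}
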